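# Tight Bounds on the Cost of Derandomizing Fresh-Coin Sketches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many streaming algorithms, such as the Meyerson sketch and reservoir sampling, flip fresh coins as they go and stay accurate even when the input generator sees their whole state. We determine how much memory such coins can save. Suppose that an $S$-bit sketch estimates a function of an $n$-bit stream with error $r$ against every such generator. We show that, for every $K\ge3$, a *deterministic* sketch achieves error $Kr$ with
$$O\bigl(S+\min\{n/K,\ S\sqrt{n/K}\}\bigr)$$
bits. The function is arbitrary. The bound is tight in all three parameters up to logarithmic factors. The constant $3$ is exact: for $K<3$, logarithmic space can become $\Omega(n/\log n)$. For sampling sketches that draw $R$ samples in total, $\widetilde O(S^2R^2)$ bits suffice at $K=3$. The upper bounds use an independent replay of the sketch as a substitute for the input that the algorithm has forgotten.

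## 1 Introduction

In a *streaming estimation problem*, symbols arrive one at a time, and the algorithm must report an approximation to $F(x)$ after each prefix $x$. Its *space* is the number of bits it carries from one symbol to the next. When later symbols may depend on the algorithm's behavior, a randomized algorithm needs a separate robustness analysis. A deterministic algorithm needs none, but may need far more space.

### 1.1 Fresh-Coin Sketches

One route to robustness is to hide the algorithm's randomness from the input generator [3]. Another is to use only *fresh* coins, each flipped after the current symbol is fixed. Reservoir sampling, online importance sampling, and the Meyerson sketch [10] take the second route. They retain guarantees when their entire state is published [4, 6, 8]. Ajtai et al. [1] call this *white-box* robustness.

Cohen, Gribelyuk, Manurangsi, and Stemmer [8] analyzed the Meyerson sketch by comparing its adaptive run with a *replay*, a second run on the same stream with independent coins. Their bounds hold even for a *two-sided* generator, which watches both runs. They asked for a general theory of this comparison. They also noted that a deterministic sketch would be perfectly robust, but that the known optimal deterministic algorithm for their problem uses linear space. We show that the replay provides a general method for removing fresh coins.

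### 1.2 Derandomization under Adaptive Inputs

With unlimited memory, public coins are useless against a fully adaptive opponent. Ben-David et al. [2] proved this by viewing the interaction as a game of perfect information. Their deterministic player chooses good coin outcomes by consulting the entire history, which a streaming algorithm cannot store.

For bounded memory, Ajtai et al. [1] derandomized two-player one-way protocols. They also showed that fresh coins can help: approximate counting takes $O(\log\log n)$ bits with them and $\Omega(\log n)$ without. Stoeckl [13] proved a direct white-box lower bound for finding a missing item. Closest to our work, Efremenko, Kol, Saxena, and Zhang [9] derandomized the exact computation of total functions, and separated white-box from deterministic complexity in general. They also proved linear white-box lower bounds for approximating frequency moments.

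These results do not say what is possible when the deterministic algorithm may be somewhat less accurate.

**Question 1.** *Can every robust fresh-coin sketch be made deterministic in sublinear space, at a constant loss in accuracy? What is the best tradeoff between the loss and the space?*

### 1.3 Overview of the Model and Results

A sketch is *$r$-robust* if, against every generator that sees its state, all its outputs have error at most $r$ with probability at least $9/10$. Generators are computationally unbounded. Errors are additive. Applying the results to $F=\log f$ covers multiplicative approximation, where tripling the error turns a ratio $\alpha$ into $\alpha^3$.

Let $\mathrm{Det}(n,S,K)$ be the least $D$ with the following property: every problem on $n$-bit streams with an $r$-robust $S$-bit sketch has a deterministic $D$-bit sketch with error at most $Kr$. The notation $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hides powers of $\log n$.

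#### 1.3.1 Quantifying the price of determinism

Our main result resolves Question 1.

**Theorem 1.1** (Tradeoff; see Theorems 4.2, 5.1 and 6.1). *There is an absolute constant $C_0$ such that, for $C_0\log^2n\le S\le n$,*
$$
\mathrm{Det}(n,S,K)=
\begin{cases}
\widetilde\Theta(n) & \text{if } 1\le K<3,\\[2pt]
\widetilde\Theta\bigl(S+\min\{n/K,\ S\sqrt{n/K}\}\bigr) & \text{if } K\ge3.
\end{cases}
$$

Thus every robust sketch of polylogarithmic size has a deterministic counterpart of size $\widetilde O(\sqrt n)$. Hidden randomness admits no such theorem. Distinct counting has polylogarithmic algorithms against generators that see only the outputs [3], yet needs linear deterministic space for every constant ratio [7].

Conversely, fresh coins can reduce polynomial space to polylogarithmic space, even when the deterministic sketch is allowed $n^{0.99}$ times the error. To our knowledge, no general sublinear-space derandomization for approximation problems was known, nor any polynomial separation that survives every constant loss.

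#### 1.3.2 Sampling sketches

The sketch in the $\sqrt n$ lower bound keeps drawing new samples and discarding them. This behavior is necessary.

**Theorem 1.2** (informal; see Theorem 7.1). *An $r$-robust $S$-bit sketch that draws $R$ samples in expectation can be replaced by a deterministic sketch with error $3r$ and $\widetilde O(S^2R^2)$ bits.*

In particular, if a robust sampling sketch never discards a sample, its coins save at most a polynomial factor in space.

Our derandomizations bound the memory between updates. Their transition functions are non-uniform and need not be efficiently computable. The lower bounds hold in this same model, and their randomized sketches are explicit.

### 1.4 Technical Overview

**Derandomization (Theorem 4.2):**

- **Replacing the input by a replay.** We cannot check a state against the forgotten input. Instead we ask whether it will keep agreeing with a replay on that input. The replay's state is also unknown, but it has only $2^S$ possible values.
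- **A potential on pairs.** Let $\Phi(c,q)$ be the best probability with which a two-sided generator can drive apart two runs started at states $c$ and $q$. Robustness makes $\Phi$ small initially. The use of one algorithm as an adaptive opponent of another, with a potential on the pair, goes back to [2].
- **Choosing coins for all replays at once.** We keep $N$ states and fix their coins by a union bound over $c$, in the spirit of Newman's argument [11]. Passing to $\log(1+\Phi)$ makes the loss per block of input $S/N$, rather than $\sqrt{S/N}$. Balancing $N$ against the block length gives $S\sqrt n$.

**Matching lower bound (Theorem 5.1):**

- **Streaks.** The stream consists of rounds. Each round contains data followed by a query, and the answer determines a prediction of the next query. The task is to estimate the longest streak of correct predictions.
- **Why fresh coins succeed.** A sketch that knows the next query in advance can follow a streak indefinitely. To join a streak, it samples part of the data. The generator sees the sample but cannot evade it, because the only query that continues the streak was fixed beforehand.
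- **Why determinism fails.** We make a deterministic sketch forget the answer, and then make every prediction consistent with its state.

**Roadmap.** Section 2 defines the model and Section 3 develops the replay potential. Section 4 proves the general derandomization. Sections 5 and 6 prove the lower bounds. Section 7 treats sampling sketches, and Section 8 lists open problems.

## 2 The Model

**Estimation problems.** Fix a horizon $n$ and an alphabet whose symbols have $b\ge1$ bits. A problem is a map $F$ from nonempty words of length at most $n$ to $\mathbb R^I$, where $I$ is any finite set. Errors are measured in the maximum norm $\|\cdot\|$. This covers summaries that answer many queries, such as the costs of all center sets. If only the final answer matters, set $F=0$ on shorter words. Our lower bounds use $|I|=1$. Logarithms are in base $2$.

**Sketches.** An $S$-bit sketch, for an integer $S\ge1$, has a state set $Q$ with $|Q|\le2^S$, an initial state $q_0$, and output maps $o_t:Q\to\mathbb R^I$. Its next state is drawn with fresh coins from a distribution determined by the time, the current state, and the new symbol. The sketch is *deterministic* if all these distributions are point masses.

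For a distribution $\nu$ on states at a given time, $\nu^y$ is the distribution after reading the word $y$. We identify a state with its point mass. The law of a replay on the fixed word $x$ is $\mu_x=q_0^{\,x}$. A function evaluated on distributions means its expectation under independent samples.

**One-sided and two-sided generators.** Following [8], a *one-sided* generator chooses each symbol using private randomness and all past states of one run. A *two-sided* generator feeds the same stream to two runs with independent coins and sees both. Showing a generator the past coins adds no power, since it can sample them itself conditionally on the states.

**Definition 2.1** (Robustness). A sketch is *$(r,\delta)$-robust* if, for every one-sided generator, with probability at least $1-\delta$,
$$\|o_t(q_t)-F(x_1\cdots x_t)\|\le r\qquad\text{for all }1\le t\le n.$$
It is *$r$-robust* if it is $(r,1/10)$-robust.

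**Remark 2.2** (Failure probability). Failure probability $1/3$ is equivalent up to a constant factor in space. Run $k$ copies and output the coordinatewise median. Let $V_i$ be the largest probability with which copy $i$ can still be made to fail, with $V_i=1$ once it has failed. The copies move independently given the next symbol, so $\prod_i(1+V_i)$ is a supermartingale. Hence at least half of the copies fail with probability at most $(4/3)^k2^{-k/2}$.

## 3 The Replay Potential and Certificates

Throughout this section, fix an $(r,1/9)$-robust sketch. States $c$ and $q$ *conflict* at time $t\ge1$ if $\|o_t(c)-o_t(q)\|>2r$.

Define $\Phi_t:Q\times Q\to[0,1]$ by backward induction. If $c$ and $q$ conflict at time $t$, set $\Phi_t(c,q)=1$. Otherwise set
$$\Phi_n(c,q)=0,\qquad \Phi_t(c,q)=\max_u\ \Phi_{t+1}(c^u,q^u)\quad(t<n),$$
where $u$ ranges over symbols.

**Lemma 3.1** (Replay potential).

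1. *For all distributions $\mu,\nu$ and all words $y$ with $t+|y|\le n$, we have $\Phi_{t+|y|}(\mu^y,\nu^y)\le\Phi_t(\mu,\nu)$.*
2. *$\Phi_0(q_0,q_0)\le2/9$.*
3. *Every word $x$ has an* anchor*: a state $q$ with $\Phi_{|x|}(\mu_x,q)\le2/9$.*

*Proof.* Part 1 holds by definition for point masses and a single symbol. Averaging and induction give the general case.

For part 2, consider the two-sided generator that always plays a maximizing symbol. It produces a conflict with probability $\Phi_0(q_0,q_0)$. From the viewpoint of either run, this generator is one-sided, with the other run's coins as its private randomness. Each run therefore errs with probability at most $1/9$. A conflict requires at least one of them to err.

Parts 1 and 2 give $\Phi_{|x|}(\mu_x,\mu_x)\le2/9$. Averaging over the second argument proves part 3. ∎

Say that a distribution $\nu$ *certifies* the word $x$ if $\Phi_{|x|}(\mu_x,\nu)<4/9$. By Lemma 3.1, $\nu^y$ then certifies $xy$. Write $\mathrm{med}(\nu)$ for the coordinatewise lower median of the current output under $\nu$.

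**Lemma 3.2** (Certificates). *Suppose that $\nu$ certifies $x$, and let $1\le|xy|\le n$. Then:*

1. *$\|\mathrm{med}(\nu^y)-F(xy)\|\le3r$.*
2. *If $\nu$ also certifies a word $x'$ of the same length as $x$, then $\|F(xy)-F(x'y)\|\le6r$.*

*Proof.* Let $t=|xy|$. Call $q$ *bad* if $\|o_t(q)-F(xy)\|>3r$. With probability at least $8/9$, a state $c\sim\mu_{xy}$ has error at most $r$. Every such $c$ conflicts with every bad state. Hence
$$\tfrac89\,\nu^y(\text{bad})\le\Phi_t(\mu_{xy},\nu^y)<\tfrac49 .$$
Bad states thus have mass below $1/2$, which proves part 1. Part 2 follows because $\mathrm{med}(\nu^y)$ is within $3r$ of both values. ∎

## 4 Derandomization Guarantees

By Lemma 3.2, it suffices to maintain a certificate with a short description.

### 4.1 The Advancing Lemma

Let $\psi_t=\log(1+\Phi_t)$, defined pointwise on pairs of states. Since $\Phi_t\in[0,1]$, we have $\Phi_t\le\psi_t$. An *$N$-list* is a list of $N$ states, identified with the uniform distribution on its entries.

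**Lemma 4.1** (Advancing lemma). *For every $N$-list $\nu$ at time $t$ and every word $y$ with $t+|y|\le n$, there is an $N$-list $\nu'$ such that*
$$\psi_{t+|y|}(\mu^y,\nu')\le\psi_t(\mu,\nu)+S/N\qquad\text{for every distribution }\mu .$$

*Proof.* Write $\nu=(q_1,\dots,q_N)$ and $t'=t+|y|$. Draw $q_i'\sim q_i^y$ independently. For every state $c$, Jensen's inequality and Lemma 3.1 give
$$\mathbb E\bigl[2^{\psi_{t'}(c^y,q_i')}\bigr]\le1+\Phi_{t'}(c^y,q_i^y)\le1+\Phi_t(c,q_i)=2^{\psi_t(c,q_i)} .$$
By independence, the variable
$$Z_c=\prod_{i=1}^N2^{\psi_{t'}(c^y,q_i')-\psi_t(c,q_i)}$$
has expectation at most $1$. Some outcome therefore satisfies $\sum_cZ_c\le2^S$. For that outcome, $\log Z_c\le S$ for every $c$. Divide by $N$ and average over $c\sim\mu$. ∎

The list $\nu'$ depends only on $t$, $\nu$ and $y$, so choosing it requires no knowledge of the earlier input.

### 4.2 The Upper Bound

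**Theorem 4.2** (Derandomization). *If $F$ has an $r$-robust $S$-bit sketch and $K\ge3$, then $F$ has a deterministic sketch with error at most $Kr$ and space*
$$O\bigl(S+\min\{nb/K,\ S\sqrt{nb/K}\}\bigr).$$

*Proof.* Let $J=\lfloor(K+3)/6\rfloor$, so that $J\ge K/9$ and $6J-3\le K$. For an integer $T\ge0$ chosen below, put
$$N=7TS+1,\qquad h=\Bigl\lfloor\frac n{J(T+1)}\Bigr\rfloor+1 .$$
Divide the stream into *blocks* of $h$ symbols, and group the blocks into *segments* of $T+1$ blocks. At most $J-1$ segments are ever completed.

*The algorithm.* Store an $N$-list $\nu$, initially $N$ copies of $q_0$, together with the unfinished block $y$. Output $\mathrm{med}(\nu^y)$. When the block is complete, perform one of the following operations and empty the buffer.

- *Advance.* If $y$ is one of the first $T$ blocks of its segment, replace $\nu$ by the list from Lemma 4.1.
- *Restart.* If $y$ ends its segment, find the lexicographically first word $v$ of the current length that $\nu^y$ certifies. Replace $\nu$ by $N$ copies of an anchor of $v$. The word $v$ is not stored.

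*Within a segment.* Let $v$ be the word chosen at the last restart, or the empty word initially. By concavity, the list starts the segment with
$$\psi_{|v|}(\mu_v,\nu)\le\log(11/9)<0.29 .$$
Let $z$ consist of the blocks advanced since then. There are at most $T$ of them, so Lemma 4.1 gives
$$\Phi_{|vz|}(\mu_{vz},\nu)\le\psi_{|vz|}(\mu_{vz},\nu)<0.29+TS/N<0.29+\tfrac17<\tfrac49 .$$
Thus $\nu$ certifies $vz$, and the output is within $3r$ of $F(vzy)$. Moreover, $\nu^y$ certifies $vzy$, so the next restart finds a word.

*Across segments.* Let $x$ be the true prefix at the $j$th restart and $v$ the word chosen there. By Lemma 3.2(2) and induction on $j$,
$$\|F(xz')-F(vz')\|\le6rj\qquad\text{for every continuation }z' .$$
The total error is therefore at most $6r(J-1)+3r\le Kr$.

*Space.* The list and the buffer occupy at most
$$S+7TS^2+\frac{nb}{J(T+1)}$$
bits. Take $T=\lfloor\sqrt{nb/J}\,/S\rfloor$. If $nb/J<S^2$, then $T=0$ and the space is at most $S+nb/J$. Otherwise it is at most $S+8S\sqrt{nb/J}$. ∎

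A one-way protocol with $k$ players is a sketch with $n=k$ over a large alphabet. Taking $T=\lfloor k/J\rfloor$ in the proof makes $h=1$, so no buffer is stored.

**Corollary 4.3** (Many players). *For $K\ge3$, every $r$-robust $k$-player one-way protocol with $S$-bit messages has a deterministic counterpart with error $Kr$ and messages of $O(S+kS^2/K)$ bits, whatever the length of the inputs.*

## 5 The Streak Lower Bound

**Theorem 5.1** (Matching lower bound). *There is an absolute constant $C_0$ such that the following holds for all large $n$, all $C_0\log^2n\le S\le n$, and all $K\ge1$. Some real-valued problem on $n$-bit streams has an $r$-robust $S$-bit sketch, while every deterministic sketch with error $Kr$ needs*
$$\Omega\Bigl(S+\frac{\min\{n/K,\ S\sqrt{n/K}\}}{\log^4n}\Bigr)\quad\text{bits.}$$

### 5.1 The Streak Problem

**Layout.** Fix integers $M,\ell\ge1$ with $M\ell\le n$, and set
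$$w=\lceil\log(M\ell)\rceil+1,\qquad\sigma=4w\ell .$$
Identify $\sigma$-bit strings with elements of the field $\mathbb F$ of size $2^\sigma$. The stream is parsed into *rounds*, each consisting of three parts in this order:

1. $w$ *sections*, each with $M$ *slots*, where every slot holds an $\ell\times\ell$ binary matrix;
2. a *query* $\theta\in\mathbb F$;
3. four *tables* $B_1,\dots,B_4:\{0,1\}^w\to\mathbb F$.

Since $2M\ell\le2^w<4M\ell$, a round has at most $70wM\ell^2$ bits.

**Queries and predictions.** A *legal* query encodes one slot $i\in[M]$ and, for each section $\beta\in[w]$, a column and a *pattern* $\pi_\beta\in\{0,1,*\}^\ell$. Each pattern must have at least $\ell/4$ entries other than $*$. The encoding takes at most $w+3w\ell\le\sigma$ bits.

For each $\beta$, compare $\pi_\beta$ with the named column of the matrix in slot $i$ of section $\beta$, ignoring starred positions. Set $a_\beta=0$ if they agree everywhere, and $a_\beta=1$ if they disagree everywhere. The round is *valid* if its query is legal and every $a_\beta$ is defined. A valid round has *address* $a=(a_1,\dots,a_w)$ and *prediction*
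$$p=B_1(a)+B_2(a)+B_3(a)B_4(a). \tag{1}$$
An invalid round has prediction $\bot$.

**The function.** Let $\theta_j$ and $p_j$ be the query and prediction of round $j$, with $p_0=\bot$. Round $j$ is a *hit* if $\theta_j=p_{j-1}$. Define $F(x)$ as the largest number of consecutive hits among the rounds whose queries lie within $x$. No promise is made about the input.

### 5.2 The Fresh-Coin Sketch

The sketch enters round $j$ with a *candidate* $\hat p_{j-1}$, where $\hat p_0=\hat p_1=\bot$. It processes each round $j\ge2$ as follows.

- *Sample.* On reading the last bit of round $j-1$, draw one uniform slot and $k=\lceil4\ln(2w)\rceil$ independent uniform row indices. In every section, store those rows of that slot. If $\hat p_{j-1}$ is a legal query, also store the $w$ columns it names.
- *Follow.* If $\theta_j=\hat p_{j-1}$, call the round *matched*. The query and the stored columns determine its validity and address. Read the tables and set $\hat p_j=p_j$.
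- *Join.* Otherwise, check whether $\theta_j$ is *covered*: it is legal, it names the sampled slot, and each pattern is unstarred in some sampled row. If so, decode each address bit from one such row and compute $\hat p_j$ by (1). If not, set $\hat p_j=\bot$.

The output $\widehat F$ is the largest number of consecutive matched rounds so far. The space is $O(kw\ell+\sigma+\log n)=O(\ell\log^2n)$.

**Claim 5.2** (Run analysis). *The sketch is $r$-robust for $r=\lceil2M\ln(10n)\rceil$.*

*Proof.* If rounds $j$ and $j+1$ are both matched, then $\theta_{j+1}=\hat p_j=p_j$, so round $j+1$ is a hit. Hence $\widehat F\le F+1$ always.

Call round $j$ *lucky* if $p_{j-1}$ is not a legal query, or if the round's sample covers $p_{j-1}$. The true prediction $p_{j-1}$ is fixed before that sample is drawn. Conditionally on the past, the round is therefore lucky with probability at least
$$\frac1M\bigl(1-w(3/4)^k\bigr)\ge\frac1{2M}.$$
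The probability that some $r$ consecutive rounds are all unlucky is at most $ne^{-r/(2M)}\le1/10$. Suppose that this does not happen.

Let rounds $j$ and $j+1$ be hits, so that round $j$ is valid. If round $j$ is matched, then $\hat p_j=p_j$. If it is unmatched but lucky, then $\theta_j=p_{j-1}$ is covered. Validity makes the decoded address correct, so again $\hat p_j=p_j$. In both cases round $j+1$ is matched.

Thus, in any streak of hits, every round after the first lucky one is matched. This gives $\widehat F\ge F-r$ at all times. ∎

### 5.3 Analysis of Deterministic Sketches

We use a standard sum-product estimate, due to Sárközy [12] for prime fields.

**Fact 5.3.** *Let $X_1,\dots,X_4\subseteq\mathbb F$ and $\Pi=\prod_i|X_i|$. If $\Pi>|\mathbb F|^3$, then every $p\in\mathbb F$ equals $x_1+x_2+x_3x_4$ for some $x_i\in X_i$.*

*Proof.* Fix a nontrivial additive character $\chi$, and write $\widehat X(\xi)=\sum_{x\in X}\chi(\xi x)$. The number of solutions is
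$$\frac1{|\mathbb F|}\sum_\xi\chi(-\xi p)\,\widehat X_1(\xi)\widehat X_2(\xi)\sum_{x_3\in X_3}\widehat X_4(\xi x_3).$$
The term $\xi=0$ contributes $\Pi/|\mathbb F|$. For $\xi\ne0$, Cauchy–Schwarz and Parseval bound the modulus of the inner sum by $\sqrt{|\mathbb F||X_3||X_4|}$. They also give $\sum_\xi|\widehat X_1(\xi)\widehat X_2(\xi)|\le|\mathbb F|\sqrt{|X_1||X_2|}$. There are therefore at least $\Pi/|\mathbb F|-\sqrt{|\mathbb F|\Pi}>0$ solutions. ∎

**Claim 5.4** (Hidden predictions). *Fix a deterministic sketch with $D<M\ell^2/(6w)$ bits, a round, and a state $s$ at its start. There are a query $\theta$ and a state $s'$ such that, for every $p\in\mathbb F$, some valid round with query $\theta$ and prediction $p$ leads from $s$ to $s'$.*

*Proof.* *Hiding the address.* At least a $2^{-D}$ fraction of the possible first sections lead from $s$ to one common state. Call this set $\mathcal A_1$. Starting from that state, define $\mathcal A_2$ in the same way, and continue through $\mathcal A_w$.

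Call a slot *narrow* for section $\beta$ if the members of $\mathcal A_\beta$ have at most $2^{5\ell^2/6}$ different matrices there. If $g$ slots are narrow, then
$$2^{M\ell^2-D}\le|\mathcal A_\beta|\le2^{M\ell^2-g\ell^2/6}.$$
Hence $g\le6D/\ell^2<M/w$, and some slot $i$ is narrow for no section.

The binary entropy of $1/4$ is below $5/6$. A Hamming ball of radius $\ell^2/4$ therefore contains at most $2^{5\ell^2/6}$ matrices. So each $\mathcal A_\beta$ has two members whose matrices in slot $i$ differ in at least $\ell^2/4$ entries, and hence in at least $\ell/4$ entries of some column.

Let $\theta$ name slot $i$ and, for each $\beta$, this column. Let $\pi_\beta$ equal the first member's column where the two differ, and be starred elsewhere. The first member then gives $a_\beta=0$ and the second gives $a_\beta=1$. Every address thus arises from a valid choice of sections, and all these choices reach the same state after $\theta$.

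*Hiding the prediction.* From that state, define sets $\mathcal B_1,\dots,\mathcal B_4$ of tables in the same way, each of density at least $2^{-D}$. Let $s'$ be the resulting final state. Put $X_{e,a}=\{B(a):B\in\mathcal B_e\}$ for $e=1,\dots,4$. Then
$$\prod_{a\in\{0,1\}^w}\ \prod_{e=1}^4|X_{e,a}|\ \ge\ \prod_{e=1}^4|\mathcal B_e|\ \ge\ 2^{4\sigma2^w-4D}.$$
Since $4D/2^w<\ell<\sigma$, some address $a$ satisfies $\prod_e|X_{e,a}|>2^{3\sigma}$. Choose sections that produce this address. By Fact 5.3, tables from $\mathcal B_1,\dots,\mathcal B_4$ can then produce any prediction. ∎

*Proof of Theorem 5.1.* *Two indistinguishable streams.* Suppose that $T=\lceil2Kr\rceil+2$ rounds fit in the stream and that $D<M\ell^2/(6w)$. Apply Claim 5.4 repeatedly from the initial state. This gives queries $\theta_1,\dots,\theta_T$ and a fixed sequence of states, while leaving all predictions free.

Choosing $p_j=\theta_{j+1}$ for all $j<T$ gives $F=T-1>2Kr$. Choosing $p_j\ne\theta_{j+1}$ gives $F=0$. Both streams end in the same state, so the error exceeds $Kr$ on one of them.

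*Parameters.* Choose $C_0$ so that the sketch of Section 5.2 uses at most $C_0\ell\log^2n$ bits. For a large constant $C_1$, let $Y=\sqrt{n/K}/(C_1\log n)$. If $Y\ge1$, set
$$\ell=\Bigl\lfloor\min\Bigl\{Y,\ \frac S{C_0\log^2n}\Bigr\}\Bigr\rfloor,\qquad M=\lfloor Y/\ell\rfloor .$$
Then $Y/2\le M\ell\le Y$, and the sketch uses at most $S$ bits. The $T$ rounds have total length $O(KM^2\ell^2\log^2n)$, which is at most $n$ for large $C_1$. The deterministic lower bound is
$$\frac{M\ell^2}{6w}=\Omega\Bigl(\frac{Y\ell}{\log n}\Bigr)=\Omega\Bigl(\frac{\min\{n/K,\ S\sqrt{n/K}\}}{\log^4n}\Bigr).$$

*The term $S$.* If $Y<1$, or if this last bound is below $S$, it suffices to prove a bound of $S$. Let $F$ report the first $S$ bits of the stream as an integer, and take $r=1/(3K)$. Then $S$ bits are both sufficient and necessary. ∎

## 6 The Threshold at Three

We next show that the loss in Lemma 3.2 cannot be reduced. The failure of derandomization without slack was shown in [9]; the point here is to locate the threshold.

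**Theorem 6.1** (Sharp threshold). *Some real-valued problem on $n$-bit streams has a $1$-robust sketch with $O(\log n)$ bits, while every deterministic sketch with error below $3$ needs $\Omega(n/\log n)$ bits.*

### 6.1 The Construction

**Configuration.** Let $m=2^w$ be the largest power of two with $4wm+m+w\le n$. The stream is $z,z',B,\theta$, with the following parts.

- The word $z=(u_1,v_1,\dots,u_w,v_w)$ consists of $m$-bit strings, and $z'$ has the same format.
- $B:\{0,1\}^w\to\{-1,1\}$ is a table, and $\theta\in\{0,1\}^w$.

Let $\kappa(z)\in\{0,1\}^w$ indicate which pairs satisfy $u_j=v_j$. Call the stream *honest* if $z'=z$ and $\theta=\kappa(z)$. Set $F=3B(\theta)$ on honest streams and $F=B(\theta)$ on the others. At all other lengths, both $F$ and the sketch's output are $0$.

**The sketch.** Ignore $z$. Then draw a uniform point from a field of size between $10wm$ and $20wm$. Compute a guess $\hat\kappa$ for $\kappa(z')$ by evaluating the strings of $z'$, as polynomials, at that point. Store $B(\hat\kappa)$. Output $2B(\theta)$ if $\theta=\hat\kappa$, and $0$ otherwise.

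### 6.2 Analysis

*Proof of Theorem 6.1.* *Robustness.* On a dishonest stream, both possible outputs have error $1$. On an honest stream, the error is $1$ unless two unequal strings $u_j,v_j$ of $z$ evaluate to the same value. Since $z$ is fixed before the point is drawn, this has probability at most $1/10$.

*Lower bound.* Consider a deterministic sketch with $D<m/6$ bits. For $j\in[w]$, a *signature* lists six states: those before, between, and after the $j$th pair, in each of the two copies. A pair $(u,v)$ *fits* a signature if it makes the listed transitions in both copies.

Call $u$ *isolated* for $j$ if $(u,u)$ is the only pair of equal strings that fits some signature. At most $2^{6D}<2^m$ strings are isolated. Choose a non-isolated $u_j$ for every $j$, and run the sketch on $zz$, where $z=(u_1,u_1,\dots,u_w,u_w)$.

The $j$th signature of this run is also fitted by $(u_j',u_j')$ for some $u_j'\ne u_j$. It is therefore fitted by $(u_j,u_j')$. Making this substitution in both copies, for any subset of the indices, leaves the final state unchanged. Thus every value of $\kappa(z)$ is consistent with that state.

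Since $D<m$, two different tables lead from there to the same state. Choose $\theta$ where they differ, and $z$ with $\kappa(z)=\theta$. We obtain two honest streams with values $3$ and $-3$ and the same output. ∎

Storing the stream takes $n$ bits, so this completes the proof of Theorem 1.1.

### 6.3 Extension to Order-Invariant Problems

Some loss is needed even when $F$ depends only on the multiset of symbols.

**Proposition 6.2.** *For infinitely many $n$, some order-invariant problem on $n$ symbols of $O(\log n)$ bits has a $1$-robust sketch with $O(\log n)$ bits, while deterministic error below $2$ needs $\Omega(n\log n)$ bits.*

*Proof.* Take a field of characteristic two and size $m\ge256$, and let $n=8m$. Let $V$ be the space of polynomials of degree below $m/256$. For $a,d_1,d_2,d_3\in V$ and $\omega\in\{0,1\}^3$, put $f_\omega=a+\sum_i\omega_id_i$. The corresponding *instance* is the set of all triples $(\omega,j,f_\omega(j))$, where $j$ ranges over the field.

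Set $F=2$ on instances with $d_1=d_2=d_3=0$. Set $F=-2$ on instances whose $d_i$ are independent over $\mathbb F_2$. Set $F=0$ on every other multiset.

*The sketch.* After $5m$ symbols, draw $13$ uniform values of $j$, and store up to eight later symbols for each. At time $n$, output $-1$ if two stored symbols with the same $j$ have different last coordinates, and $1$ otherwise. Output $0$ at earlier times. The error can exceed $1$ only when $F=-2$.

Distinct instances have different polynomials for at least four values of $\omega$, so they share fewer than $5m$ symbols. The instance is thus determined before the draw.

Suppose that it has $F=-2$. The remaining $3m$ symbols include at least two for each of at least $2m/7$ values of $j$. Two of its eight polynomials agree for at most $28m/256$ values of $j$. Each sample therefore finds a difference with probability above $1/6$, and $(5/6)^{13}<1/10$.

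*Lower bound.* Present instances in order of $\omega$, and record a $D$-bit deterministic sketch's state after each of the eight groups. The instances with $F=2$ are indexed by $a\in V$. Those in some set $A$ of density $\alpha\ge2^{-8D}$ have the same record. Any instance with all $f_\omega\in A$ has that record too.

Three applications of Cauchy–Schwarz, as in the standard cube lemma, give at least $\alpha^8|V|^4$ tuples $(a,d_1,d_2,d_3)$ with all $f_\omega\in A$. Correctness forces the $d_i$ to be dependent in each of them. At most $7|V|^3$ tuples have dependent $d_i$. Hence $2^{64D}\ge|V|/7=m^{m/256}/7$. ∎

## 7 Sampling Sketches

A sampling sketch usually makes a predictable move and only occasionally takes a sample. Formally, designate a *default* successor for each time, state, and symbol. Call a step a *draw* if it goes anywhere else. In the Meyerson sketch, for example, the default is to route the point, and the draws are the openings.

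**Theorem 7.1** (Sampling sketches). *Let $\log n\le S\le n$ and $1\le R\le n$. Suppose that $F$ has an $r$-robust $S$-bit sketch that makes at most $R$ draws in expectation against every one-sided generator. Then $F$ has a deterministic sketch with error $3r$ and $O(S^2R^2\log^3n)$ bits.*

The proof maintains a weighted certificate by merge-and-reduce [5]. The entropy of the weights pays for the reductions.

*Proof.* *Capping the draws.* Add a counter $z$ of draws to the state. Once it reaches $R'=\lceil90R\rceil$, always take the default. By Markov's inequality, the failure probability is now at most $1/10+1/90=1/9$. The new sketch has $S'=O(S)$ bits. Let $\Phi$ be its replay potential, and define
$$\Psi_t(c,q)=\Phi_t(c,q)+\frac19\Bigl(1-\frac{z(q)}{R'}\Bigr)\in[0,10/9].$$
Set
$$L=\lceil\log(100n^2S')\rceil,\qquad\eta=\frac1{9R'(L+2)},\qquad N=\lceil S'/\eta^2\rceil .$$

*The invariant.* Store a list $\nu$ of states whose weights $\omega_i$ are positive multiples of $2^{-L}$ and sum to $1$. Let $H(\nu)=\sum_i\omega_i\log(1/\omega_i)$. After each prefix $x$ of length $t$, we maintain
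$$\Psi_t(\mu_x,\nu)+\eta H(\nu)\le\frac13+\frac t{10n}. \tag{2}$$
This holds initially, with the initial state as the only entry. Since $1/3+1/10<4/9$, it implies that $\nu$ certifies $x$. The output $\mathrm{med}(\nu)$ therefore has error at most $3r$.

*Reading a symbol $u$.* Split the entries into $2^L$ units of equal weight, and move the units independently to obtain $\nu'$. For a fixed state $c$, Lemma 3.1 and Hoeffding's inequality give
$$\Pr\Bigl[\Phi_{t+1}(c^u,\nu')>\Phi_t(c,\nu)+\frac1{10n}\Bigr]\le e^{-2S'}<2^{-S'} .$$
Fix an outcome that avoids this event for every $c$.

Regroup the units of each old entry that took the default. Each unit that made a draw becomes a separate entry. If an entry of weight $\omega$ loses weight $d'$ in this way, its contribution to $H$ rises by at most
$$(\omega-d')\log\frac\omega{\omega-d'}+Ld'\le(L+2)d' .$$
Let $d$ be the total weight that made a draw. Then $\eta H$ rises by at most $\eta(L+2)d=d/(9R')$, and the counter term of $\Psi$ falls by exactly that amount. Averaging over $c\sim\mu_x$ establishes (2) at time $t+1$.

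*Reducing the list.* Suppose that $4N$ entries have weights in the same interval $[2^{-j},2^{1-j})$, and let $W$ be their total weight. Divide $W$ as evenly as possible into $N$ multiples of $2^{-L}$. Each part is at least $4\cdot2^{-j}$ and at most $5W/(4N)$. Replacing the old weights by these parts lowers $H$ by at least $W$.

Give each part a state drawn independently from the $4N$ old entries, in proportion to their weights. This preserves $\Psi(c,\nu)$ in expectation for every $c$. The squared ranges of the $N$ contributions sum to at most
$$(10/9)^2\cdot\frac{5W}{4N}\cdot W\le\frac{2W^2}N .$$
By Hoeffding's inequality, $\Psi(c,\nu)$ rises by more than $\eta W$ with probability at most $e^{-\eta^2N}<2^{-S'}$. Fix an outcome that avoids this for every $c$. It preserves (2) and shortens the list. Repeat until no reduction applies.

*Space.* None of these choices depends on the earlier input except through $\nu$. Between updates the list has fewer than $4N(L+1)$ entries, each of $O(S)$ bits. Since $N=O(SR^2\log^2n)$, the bound follows. ∎

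## 8 Discussion and Open Problems

**Replay bounds as derandomization tools.** Section 3 uses robustness in only two ways: the sketch is accurate on fixed inputs, and two runs agree against a two-sided generator. Suppose that these hold, with the same probabilities, for an error $r$ and an agreement radius $\rho$. Then a certificate has error $r+\rho$. Two-sided replay bounds, introduced in [8] as an analytical device, therefore have an algorithmic consequence for every finite-state sketch.

**Order-invariant problems.** The streak problem depends on the order of the stream, and Proposition 6.2 rules out only losses below two.

**Open Problem 1.** *For order-invariant problems, does some constant loss allow derandomization in $\mathrm{poly}(S,b,\log n)$ space?*

**The number of draws.** At $K=3$, the sketch of Section 5 has $S=\widetilde\Theta(\ell)$ and makes $R=\widetilde O(M)$ draws. The cost in Theorem 7.1 is therefore at least $\widetilde\Omega(S^2R)$ in general.

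**Open Problem 2.** *Is the optimal dependence on $R$ linear or quadratic?*

**Efficiency.** Our constructions evaluate the value of a game on pairs of states. They also do not address irrevocable decisions, so they leave open the question in [8] about more robust sketches for online facility location.

**Open Problem 3.** *For which sketches can the replay potential be replaced by an efficiently computable one?*
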